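\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Proposition}{Proposition}
\newcommand{\ex}{\mathrm{ex}}

\title{A short proof of the Tur\'an bound for the suspension of a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The suspension $\widehat T$ of a tree $T$ is the join of $T$ with a single vertex. Zhu, Wang, Zhang and Zhang proved an upper bound on the Tur\'an number $\ex(n,\widehat T)$, attained for infinitely many $n$, when $T$ is a balanced tree on $2k$ or $2k+1$ vertices and $n\ge 4(4k)^6$. We give a short proof of their theorem, in which the two long steps of the original argument are each replaced by one count. The proof gives the upper bound for every tree on at most $2k+1$ vertices, balanced or not, and for all $n\ge(4k)^4$.
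\end{abstract}

\section{Introduction}

A graph is \emph{$F$-free} if none of its subgraphs is isomorphic to $F$, and the \emph{Tur\'an number} $\ex(n,F)$ is the greatest size of an $F$-free graph of order $n$. Tur\'an \cite{Turan} found this number for cliques. The Erd\H{o}s--Stone--Simonovits theorem \cite{ErdosSimonovits,ErdosStone} gives it asymptotically for every non-bipartite $F$, but exact values are known only for special families.

Several of these families consist of suspensions. The \emph{suspension} $\widehat F$ is the join of $F$ with one new vertex, so a graph is $\widehat F$-free precisely when every neighborhood induces an $F$-free graph. Simonovits \cite{Simonovits} determined $\ex(n,\widehat F)$ for large $n$ when $F$ is a complete multipartite graph with equal parts. Erd\H{o}s, F\"uredi, Gould and Gunderson \cite{EFGG} did so for matchings, and their result was generalized in \cite{CGPW,HLZ}. Yuan \cite{Yuan} treated even cycles and proposed the case of paths.

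When $F$ is a tree, the problem is tied to the Erd\H{o}s--S\'os conjecture. That conjecture was proved in 2026 by GPT-6 Astra \cite[Appendix B.4]{AB}; see Riordan and Scott \cite{RS} or Wood \cite{Wood} for the proof. We write $|T|$ for the order of $T$.

\begin{Theorem}[Erd\H{o}s--S\'os theorem \cite{AB,RS}]\label{ES}
If $T$ is a tree with $|T|\ge2$, then every $T$-free graph has average degree at most $|T|-2$.
\end{Theorem}

A tree is \emph{balanced} if the orders of its two color classes are equal or differ by one. For $k\ge1$ put
\[
f(n,k)=\max\left\{n_0n_1+\left\lfloor\frac{(k-1)n_0}{2}\right\rfloor:\ n_0+n_1=n\right\},
\]
where $n_0$ and $n_1$ are nonnegative integers. Zhu, Wang, Zhang and Zhang proved the following result while the conjecture was still open.

\begin{Theorem}[Zhu, Wang, Zhang and Zhang \cite{ZWZZ}]\label{old}
Suppose that $T$ is a balanced tree with $|T|\in\{2k,2k+1\}$ whose subtrees all satisfy the Erd\H{o}s--S\'os conjecture. Then $\ex(n,\widehat T)\le f(n,k)$ for $n\ge4(4k)^6$, with equality for infinitely many $n$.
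\end{Theorem}

As noted in \cite{CLSWY}, the hypothesis on subtrees is now automatic. We know of no proof of Theorem \ref{old} other than the original one. Here we give a short proof of the following stronger statement.

\begin{Theorem}\label{main}
Let $T$ be a tree with $2\le|T|\le2k+1$. If $n\ge(4k)^4$, then
\begin{equation}\label{bound}
\ex(n,\widehat T)\le f(n,k),
\end{equation}
and any $\widehat T$-free graph with $n$ vertices and $f(n,k)$ edges is the join of two graphs whose maximum degrees sum to at most $k-1$. If $T$ is balanced and $|T|\in\{2k,2k+1\}$, then \eqref{bound} is an equality for infinitely many $n$.
\end{Theorem}

The only outside result we use is Theorem \ref{ES}, and we apply it only to $T$ and its subtrees. This is exactly the hypothesis of Theorem \ref{old}, so our proof of that theorem does not depend on the resolution of the conjecture.

The outline and the extremal construction come from \cite{ZWZZ}. One passes to a subgraph of large minimum degree, splits it into two parts of maximum degree less than $k$, and uses a star in one part to exclude a forest from the other. Most of the work in \cite{ZWZZ} lies in two steps, and our contribution is a new argument for each.

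\begin{itemize}
\item The tree must be cut into small pieces by a small independent set. In \cite{ZWZZ} this is done for balanced trees by a two-parameter induction with several cases, in which edges of the tree are moved. We construct one set of at most $2a+1$ vertices whose intersection with \emph{either} color class cuts the tree, and take the smaller intersection (Lemma \ref{cut}). No induction or balance is needed.
\item The host graph must be split in two. In \cite{ZWZZ} this is done by bounding the maximum degree and then classifying the vertices through several estimates of their codegrees with a vertex of maximum degree. We count the missing edges across a single cut, and this places all vertices at once (Claim \ref{split}).
\end{itemize}

We also need neither the decomposition family of $\widehat T$ nor the evaluation of $f(n,k)$ by residues modulo $4$.

Section 2 gives the construction, and Section 3 gives the lemma on trees. The upper bound is proved in Section 4, and Section 5 contains two remarks.

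\section{Notation and the extremal construction}

We write $e(G)$, $\delta(G)$ and $\Delta(G)$ for the size, minimum degree and maximum degree of $G$. For $A\subseteq V(G)$, the subgraph induced by $A$ is $G[A]$, and $d_A(u)$ is the number of neighbors of $u$ in $A$. The \emph{join} of two disjoint graphs is formed by adding all edges between them.

\begin{Proposition}\label{fprop}
For $n\ge1$ we have $f(n,k)\ge(n^2-1)/4$ and $f(n,k)\ge f(n-1,k)+\lfloor n/2\rfloor$.
\end{Proposition}

\begin{proof}
For the first bound take $n_0=\lceil n/2\rceil$. The maximum defining $f(n-1,k)$ is attained by a pair with $n_0\ge n_1$, hence with $n_0\ge\lfloor n/2\rfloor$. Increasing $n_1$ by one adds $n_0$ to its value, which gives the second bound.
\end{proof}

The next proposition, together with \eqref{bound}, gives the last assertion of Theorem \ref{main}.

\begin{Proposition}\label{lower}
If $T$ is a balanced tree with $|T|\in\{2k,2k+1\}$, then $\ex(n,\widehat T)\ge f(n,k)$ for infinitely many $n$.
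\end{Proposition}

\begin{proof}
Let $G_0$ be a disjoint union of copies of $K_{k-1,k-1}$, or an edgeless graph if $k=1$, and let its order be $n_0\ge k$. There are infinitely many choices of $n_0$. Let $G$ be the join of $G_0$ with an edgeless graph of order $n_1=n_0-\lfloor(k-1)/2\rfloor$, and put $n=n_0+n_1$.

Every neighborhood in $G$ induces either $G_0$ or $K_{k-1,n_1}$. The first is $T$-free because its components have fewer than $2k$ vertices. The second is $T$-free because $T$ is connected and both of its color classes have at least $k$ vertices. So $G$ is $\widehat T$-free.

The concave quadratic $g(x)=x(n-x)+(k-1)x/2$ has its peak at $n/2+(k-1)/4$, which equals $n_0$ or $n_0+1/4$. Thus $n_0$ maximizes $g$ over the integers, and $e(G)=g(n_0)\ge f(n,k)$.
\end{proof}

\section{Preliminaries}

For balanced trees, the following statement is \cite[Lemma 4]{ZWZZ}.

\begin{Lemma}\label{cut}
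Let $1\le a\le k$, and let $T$ be a tree with $|T|\le2k+1$. Then $T$ has an independent set $I$ with $|I|\le a$ such that every component of $T-I$ has at most $k-a+1$ vertices.
\end{Lemma}

\begin{proof}
Put $s=k-a+1$, and call a tree \emph{small} if it has at most $s$ vertices. Let $S$ be a minimal nonempty subtree of $T$ such that all components of $T-V(S)$ are small. If $S$ is a single vertex, take $I=V(S)$. So assume that $S$ has at least two leaves.

Deleting the edges of $S$ splits $T$ into trees $T_v$, one containing each $v\in V(S)$, and all components of $T_v-v$ are small. In $T_v$, delete neighbors of $v$ one at a time, stopping as soon as the component of $v$ is small. Let $D_v$ be the set of deleted neighbors, possibly empty, and put
\[
U=V(S)\cup\bigcup_{v\in V(S)}D_v .
\]
If $v$ is a leaf of $S$, then $|T_v|>s$, since otherwise $S-v$ would contradict the minimality of $S$. Each deletion shrinks the component of $v$, so $|D_v|\le|T_v|-s$, and $U$ misses at least $s-1$ vertices of $T_v$. As $S$ has at least two leaves,
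\[
|U|\le2k+1-2(s-1)=2a+1 .
\]

Hence some color class of $T$ meets $U$ in a set $I$ of at most $a$ vertices. This set is independent. It contains an end of every edge of $S$, so each component of $T-I$ lies in some $T_v$. Since $v$ and $D_v$ lie in opposite color classes, $I$ contains either $v$ or all of $D_v$. In both cases, all components of $T_v-I$ are small.
\end{proof}

\section{The proof of the main result}

Fix a tree $T$ with $2\le|T|\le2k+1$. The usual deletion of vertices of low degree reduces Theorem \ref{main} to the following lemma.

\begin{Lemma}\label{dense}
Let $H$ be a $\widehat T$-free graph of order $m\ge30k^2$ with $\delta(H)\ge\lfloor m/2\rfloor$. Then at least one of the following holds:
\begin{enumerate}
\item[\rm(i)] there is a partition $V(H)=V_0\cup V_1$ with $\Delta(H[V_0])+\Delta(H[V_1])\le k-1$;
\item[\rm(ii)] $e(H)\le f(m,k)-m/4+7k^3$.
\end{enumerate}
\end{Lemma}

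\begin{proof}[Proof of Theorem \ref{main} from Lemma \ref{dense}]
Let $G$ be a $\widehat T$-free graph of order $n\ge(4k)^4$ with $e(G)\ge f(n,k)$. Whenever the current graph has $j$ vertices and one of them has degree less than $\lfloor j/2\rfloor$, delete that vertex. We end with a graph $H$ of order $m\ge1$ with $\delta(H)\ge\lfloor m/2\rfloor$. By Proposition \ref{fprop}, each deletion increases the excess of the number of edges over $f$ by at least one, so
\begin{equation}\label{excess}
e(H)\ge f(m,k)+n-m .
\end{equation}
It follows that $n\le m+\binom m2-(m^2-1)/4=(m+1)^2/4$. Thus $m\ge32k^2-1$, and Lemma \ref{dense} applies.

If (ii) holds, then \eqref{excess} gives $n/4\le n-3m/4\le7k^3$, which is false. So (i) holds. Writing $m_0\ge m_1$ for the orders of the two parts, we get
\[
e(H)\le m_0m_1+\left\lfloor\frac{(k-1)m_0}{2}\right\rfloor\le f(m,k).
\]
By \eqref{excess}, we have $m=n$ and equality throughout. Hence $G=H$, $e(G)=f(n,k)$, and all edges between the two parts are present. This proves the first two assertions, and Proposition \ref{lower} gives the third.
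\end{proof}

\begin{proof}[Proof of Lemma \ref{dense}]
Put $h=\lfloor m/2\rfloor$, so that $h\ge15k^2$.

\begin{Claim}\label{split}
There is a partition $V(H)=V_0\cup V_1$ in which every vertex has at most $k-1$ neighbors in its own part and at most $2k-1$ non-neighbors in the other part.
\end{Claim}

By Theorem \ref{ES}, any $h$ neighbors of a vertex induce a graph of average degree at most $2k-1$. Let $A$ be one such set of $h$ vertices and let $B=V(H)\setminus A$, so that $h\le|B|\le h+1$. A vertex $u\in A$ has at least $h-d_A(u)$ neighbors in $B$, hence at most $d_A(u)+1$ non-neighbors there. Summing over $A$, we see that at most $2kh$ edges are missing between $A$ and $B$.

Now take any vertex $x$ and any $h$ of its neighbors, say $p$ in $A$ and $q$ in $B$. They span fewer than $kh$ edges, so
\[
pq-2kh<kh .
\]
Since $\max\{p,q\}\ge h/2$, this gives $\min\{p,q\}<6k$. Therefore $x$ is adjacent to all but at most $6k$ vertices of $A$, or to all but at most $6k$ vertices of $B$. Put $x$ in $V_0$ if the former holds, and in $V_1$ otherwise.

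Any $k+1$ vertices in the same part have at least $h-6k(k+1)\ge2k$ common neighbors. So a vertex with $k$ neighbors in its own part would yield a copy of $K_{1,k,2k}$. This graph contains $\widehat T$, because the color classes of $T$ have at most $k$ and at most $2k$ vertices. Thus every vertex has at most $k-1$ neighbors in its own part, and at least $h-k+1$ in the other. In particular, both parts have at least $h-k+1$ vertices, so every vertex has at most $m-2(h-k+1)\le2k-1$ non-neighbors in the other part. This proves Claim \ref{split}.

\medskip
Write $m_i=|V_i|$ and $\Delta_i=\Delta(H[V_i])$, and label the parts so that $m_0\ge m_1$. Suppose that (i) fails. Then $\Delta_0+\Delta_1\ge k$, and so $1\le\Delta_i\le k-1$ for $i=0,1$.

\begin{Claim}\label{inside}
For $i=0,1$ we have $e(H[V_i])\le(k-1-\Delta_{1-i})\,m_0/2+3k^3$.
\end{Claim}

Put $a=\Delta_{1-i}$, and let $I$ be the set given by Lemma \ref{cut}. Choose a star with center $x$ and $a$ leaves in $H[V_{1-i}]$, and let $Y$ be the set of common neighbors in $V_i$ of its $a+1\le k$ vertices. By Claim \ref{split}, $|V_i\setminus Y|\le k(2k-1)$. The graph $H[Y]$ contains no copy of $T-I$, since placing $I$ on leaves of the star would extend it to a copy of $T$ in the neighborhood of $x$.

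Embed the components of $T-I$ disjointly in $H[Y]$, one after another. We must get stuck at some component $C$, having used at most $2k$ vertices. The set $Z$ of unused vertices of $Y$ induces a $C$-free graph, and $|C|\le k-a+1$. If $|C|=1$, then $Z$ is empty, and otherwise Theorem \ref{ES} applies. In both cases
\[
e(H[Z])\le\frac{(k-1-a)|Z|}{2}\le\frac{(k-1-a)m_0}{2}.
\]
The set $V_i\setminus Z$ has at most $k(2k-1)+2k\le3k^2$ vertices, each of degree less than $k$ in $H[V_i]$. This proves Claim \ref{inside}.

\medskip
Adding the two bounds and using $\Delta_0+\Delta_1\ge k$, we obtain
\[
e(H)\le m_0m_1+\frac{(k-2)m_0}{2}+6k^3\le f(m,k)+\frac12-\frac{m_0}{2}+6k^3 .
\]
Since $m_0\ge m/2$, statement (ii) follows.
\end{proof}

\section{Concluding remarks}

$\bullet$ One more observation lowers the threshold in Theorem \ref{main} to $n\ge(4k)^3$. Let $H$ be the graph in \eqref{excess}. By Theorem \ref{ES}, each non-isolated vertex $v$ of $H$ has a neighbor $u$ that shares at most $2k-1$ neighbors with it. Then
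\[
\lfloor m/2\rfloor\le d(u)\le m-d(v)+2k-1,
\]
so $\Delta(H)\le(m-1)/2+2k$ and $e(H)\le(m^2-1)/4+km$. Now \eqref{excess} gives $n\le(k+1)m\le2km$. Hence $n\ge(4k)^3$ already implies $m\ge32k^2$ and $n/4>7k^3$, which is all that the proof requires.

\medskip
$\bullet$ It was conjectured in \cite[Conjecture 2]{ZWZZ} that \eqref{bound} holds, for large $n$, for every tree whose smaller color class has $k$ vertices. The construction of Simonovits \cite{Simonovits} shows that this is false for each $k\ge2$. Start with a path on $2k-1$ vertices, and attach leaves to the $k$ vertices of its larger color class until each of them has degree $2k-1$. These $k$ vertices form the smaller class of the resulting tree $T$.

For $n$ divisible by $2k$, let $G$ be the join of two $(k-1)$-regular graphs of order $n/2$. In the graph induced by any neighborhood, at most $k-1$ vertices have degree greater than $2k-2$, so $G$ is $\widehat T$-free. However,
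\[
e(G)=\frac{n^2}{4}+\frac{(k-1)n}{2}>\frac{n^2}{4}+\frac{(k-1)n}{4}+\frac{(k-1)^2}{16}\ge f(n,k).
\]
So the restriction on $|T|$ in Theorem \ref{main} cannot be replaced by a restriction on the smaller color class alone.

\begin{thebibliography}{99}

\bibitem{AB} T. Adamczewski and T. F. Bloom, FrontierMath Erd\H{o}s, arXiv:2609.25050 (2026).

\bibitem{CGPW} G. Chen, R. J. Gould, F. Pfender and B. Wei, Extremal graphs for intersecting cliques, \emph{J. Combin. Theory Ser. B} 89 (2003), 159--171.

\bibitem{CLSWY} Y.-H. Chen, Y. Lu, Q. Sun, Q. Wu and L.-T. Yuan, On the Tur\'an number for the Cartesian product of an odd cycle and a tree, arXiv:2610.41286 (2026).

\bibitem{EFGG} P. Erd\H{o}s, Z. F\"uredi, R. J. Gould and D. S. Gunderson, Extremal graphs for intersecting triangles, \emph{J. Combin. Theory Ser. B} 64 (1995), 89--100.

\bibitem{ErdosSimonovits} P. Erd\H{o}s and M. Simonovits, A limit theorem in graph theory, \emph{Studia Sci. Math. Hungar.} 1 (1966), 51--57.

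\bibitem{ErdosStone} P. Erd\H{o}s and A. H. Stone, On the structure of linear graphs, \emph{Bull. Amer. Math. Soc.} 52 (1946), 1087--1091.

\bibitem{HLZ} J. Hou, H. Li and Q. Zeng, Extremal graphs for the suspension of edge-critical graphs, \emph{Electron. J. Combin.} 31(4) (2024), \#P4.55.

\bibitem{RS} O. Riordan and A. Scott, A short proof of the Erd\H{o}s--S\'os Conjecture, arXiv:2609.15893 (2026).

\bibitem{Simonovits} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, 1968, 279--319.

\bibitem{Turan} P. Tur\'an, On an extremal problem in graph theory (in Hungarian), \emph{Mat. Fiz. Lapok} 48 (1941), 436--452.

\bibitem{Wood} D. R. Wood, The Erd\H{o}s--S\'os Theorem, arXiv:2609.17877 (2026).

\bibitem{Yuan} L.-T. Yuan, Extremal graphs for odd wheels, \emph{J. Graph Theory} 98 (2021), 691--707.

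\bibitem{ZWZZ} X. Zhu, X. Wang, Y. Zhang and F. Zhang, Tur\'an problems for suspension of a balanced tree, arXiv:2503.05166 (2025).

\end{thebibliography}
\end{document}
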